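\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Defi}[prop]{Definition}
\newtheorem{Rem}[prop]{Remark}
\newtheorem{Exam}[prop]{Example}
\newenvironment{defi}{\begin{Defi} \rm}{\end{Defi}}
\newenvironment{rem}{\begin{Rem} \rm}{\end{Rem}}
\newenvironment{ex}{\begin{Exam} \rm}{\end{Exam}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\diamond$\medskip\par}

\newcommand{\zq}{{\mathbb Z}_q}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\ket}[1]{|#1\rangle}

\title{A Singleton bound for quantum codes \\
that have a transversal controlled gate}
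\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Eastin and Knill showed in 2009 that no quantum code that detects errors has a universal set of transversal gates.
Much finer restrictions are known for stabilizer codes, but their proofs depend on the Pauli group.
For general codes even the existence of a transversal Toffoli gate was left undecided in \cite{newman:2018}.
Our main result concerns arbitrary codes of finite dimension. A family of erasures can be corrected by a code with a transversal
controlled phase gate on $\ell$ blocks if and only if no $\ell$ members of the family cover all positions.
It follows that no code of minimum distance at least two has a transversal Toffoli gate.
A refinement of the proof gives $n\geq \ell(d-1)+k$ for a code of length $n$ and minimum distance $d$
that has the phase gate on $k$ encoded qudits. For $k=1$ this is attained by quantum Reed-Solomon codes.
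\end{abstract}

\section{Introduction}
\label{Introduction}

A transversal gate acts on several code blocks position by position, so it does not spread errors.
Such gates are never universal for quantum computation. This was proved in \cite{zeng:2011} for stabilizer codes and in \cite{eastin:2009} for all codes.
The argument of \cite{eastin:2009} shows that the transversal gates form a finite group.
So it says nothing about classical reversible computation, which needs only the Toffoli gate.

Newman and Shi \cite{newman:2018} took up the problem of whether the Toffoli gate can be transversal.
They excluded it for binary codes outside a class of non-additive codes, which they left open.
For stabilizer codes it is also excluded in \cite{jochym:2018}.
Moreover, if the positions of a stabilizer code are covered by $\ell$ correctable sets,
then its transversal gates lie in level $\ell-1$ of the Clifford hierarchy \cite{bravyi:2013,pastawski:2015}.
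This last statement is false for general codes \cite{hayden:2021,kubischta:2023}.
Here we settle the Toffoli problem for all codes, and we determine exactly which erasures are compatible with a gate that has $\ell$ control blocks.
As far as we know, the latter restriction was available only for codes with a stabilizer structure.

Section \ref{Codes:section} recalls what we need about quantum codes.
Transversal gates are defined in Section \ref{Gates:section}, where we also describe two known constructions that will show that our results are sharp.

Section \ref{Copies:section} contains the central argument. We apply a gate to many copies of the blocks and estimate the outcome in the box norm.
The use of many copies with indicator vectors as inputs goes back to Barkol, Ishai and Weinreb \cite{barkol:2010},
who proved the classical counterpart of our main theorem for multiplicative secret sharing. Many copies are also used in \cite{newman:2018}.
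The estimate is an operator form of an inequality of Babai, Nisan and Szegedy \cite{babai:1992}.

The main theorem is in Section \ref{MT:section}, with its consequences for the Toffoli gate, the Clifford hierarchy and codes on a lattice.
In Section \ref{Singleton:section} we weaken the hypothesis of the central argument and deduce the bound $n\geq \ell(d-1)+k$.

\subsection{Notation}
\label{Notation:section}

We write $[n]=\{1,\ldots,n\}$, and $\overline R$ for the complement of a subset $R$ of $[n]$.
Throughout, $q\geq 2$ is an integer, $\zq$ is the ring of integers modulo $q$ and $\omega=e^{2\pi i/q}$.
The coordinatewise product of $\bu,\bv\in\zq^k$ is $\bu*\bv$, and $\sigma(\bu)$ is the sum of the coordinates of $\bu$.
The symbol $\E$ stands for the average over a finite set.

All Hilbert spaces are complex and of finite dimension. A \emph{contraction} is an operator of norm at most $1$.
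If $H=H_1\otimes\cdots\otimes H_n$, then $H_R$ is the tensor product of the $H_i$ with $i\in R$, and $H_\emptyset=\mathbb C$.
An operator \emph{acts on} $R$ if it is the tensor product of an operator on $H_R$ with the identity on $H_{\overline R}$.
For a unit vector $\psi\in H$, its reduced density operator on $H_R$ is $\rho_R(\psi)$,
and the orthogonal projection on the range of $\rho_R(\psi)$ is $P_R(\psi)$.

\section{Quantum codes}
\label{Codes:section}

A \emph{quantum code} of length $n$ is a nonzero subspace $Q$ of $H=H_1\otimes\cdots\otimes H_n$. No further structure is assumed.
A set $R\subseteq[n]$ is \emph{correctable} if the encoded state can be recovered after the erasure of the positions in $R$.
We will use the following standard criteria, which are forms of the conditions of Knill and Laflamme \cite{knill:1997}.

\begin{thm}
\label{KL}
Let $\Pi$ be the orthogonal projection on the code $Q$. For $R\subseteq [n]$ the following are equivalent:
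\begin{enumerate}
\itemsep0em
\item $R$ is correctable.
\item $\Pi X\Pi$ is a scalar multiple of $\Pi$ for every operator $X$ that acts on $R$.
\item $\rho_R(\psi)$ is the same for all unit vectors $\psi\in Q$.
\end{enumerate}
\end{thm}

If $\dim Q\geq 2$, then the \emph{minimum distance} $d$ of $Q$ is the smallest size of a set that is not correctable.
We call $Q$ an $((n,q^k,d))_q$ code if moreover $\dim Q=q^k$ and $\dim H_i=q$ for all $i$.
The quantum Singleton bound states that $n\geq 2(d-1)+k$, see \cite{cerf:1997,knill:1997}.

The tensor product of several codes of length $n$ is regarded as a code of length $n$,
whose $i$-th position consists of the $i$-th positions of all the factors. The factors are called \emph{blocks}.
A set that is correctable for every block is correctable for the product, by the second criterion, since product operators span all operators.

\begin{lemma}
\label{steer}
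Let $\psi,\varphi\in H$, with $\psi$ a unit vector. If $P_R(\psi)\varphi=\varphi$, then $\varphi=X\psi$ for an operator $X$ that acts on $\overline R$.
The hypothesis holds if $\psi$ and $\varphi$ belong to a code for which $R$ is correctable.
\end{lemma}

\begin{proof}
Take a Schmidt decomposition $\psi=\sum_s e_s\otimes f_s$, where the $e_s$ are a basis of the range of $P_R(\psi)$
and the $f_s\in H_{\overline R}$ are linearly independent.
The hypothesis means that $\varphi=\sum_s e_s\otimes g_s$ for some $g_s\in H_{\overline R}$. Choose $X$ with $Xf_s=g_s$ for all $s$.
For the last claim we may suppose that $\varphi$ is a unit vector. Then $P_R(\psi)=P_R(\varphi)$ by Theorem \ref{KL}, and $P_R(\varphi)\varphi=\varphi$.
\end{proof}

At the other extreme, we say that $R$ \emph{distinguishes} two unit vectors $\psi$ and $\varphi$
if $\rho_R(\psi)$ and $\rho_R(\varphi)$ have orthogonal ranges. This is equivalent to $P_R(\psi)\varphi=0$.

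\section{Transversal gates}
\label{Gates:section}

A \emph{gate} on a list of blocks is a unitary operator on the tensor product of the codes.

\begin{defi}
\label{transversal}
Let $Q\subseteq H_1\otimes\cdots\otimes H_n$ be a product of blocks. A gate $V$ on $Q$ is \emph{transversal} if there are
Hilbert spaces $E_1,\ldots,E_n$, unit vectors $\alpha,\beta\in E_1\otimes\cdots\otimes E_n$ and unitary operators $U_i$ on $H_i\otimes E_i$ such that
$$
(U_1\otimes\cdots\otimes U_n)(\psi\otimes\alpha)=V\psi\otimes\beta \ \mbox{ for all } \psi\in Q.
$$
We write $U=U_1\otimes\cdots\otimes U_n$, and $U_R$ for the product of the $U_i$ with $i\in R$.
\end{defi}

The usual definition is the case $E_i=\mathbb C$. Ours also allows the positions to share an entangled ancilla and to use it up.
The restrictions below are proved for this wider notion, while the constructions need no ancilla.

\begin{rem}
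\label{closure}
The following rules are immediate from the definition.
\begin{itemize}
\itemsep0em
\item Products and inverses of transversal gates are transversal. For a product one uses a separate ancilla for each factor,
and for an inverse one exchanges $\alpha$ and $\beta$.
\item A transversal gate stays transversal when it is applied to some of the blocks of a longer list.
The exchange of two copies of the same code is transversal.
\item Suppose that $V$ is transversal on $Q\otimes Q'$, and that $V(\psi\otimes\tau)=V'\psi\otimes\tau$ for a fixed unit vector $\tau\in Q'$ and all $\psi\in Q$.
Then $V'$ is transversal on $Q$, since $\tau$ can be made part of the ancilla.
\end{itemize}
\end{rem}

\begin{defi}
\label{controlled}
Let $V$ be a gate on $Q^0\otimes Q^1\otimes\cdots\otimes Q^\ell$, and let $\psi_j\in Q^j$ be a unit vector for $j\in[\ell]$.
Then $V$ is \emph{controlled} by the blocks $Q^1,\ldots,Q^\ell$, with \emph{idle states} $\psi_1,\ldots,\psi_\ell$,
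if it fixes every product vector $\varphi_0\otimes\varphi_1\otimes\cdots\otimes\varphi_\ell$ in which $\varphi_j=\psi_j$ for at least one $j\in[\ell]$.
The block $Q^0$ is the \emph{target}. It may be absent, that is $Q^0=\mathbb C$.
\end{defi}

Let $Q$ be a code with an orthonormal basis $\ket{\bu}$, $\bu\in\zq^k$, where $k\geq1$.
The \emph{controlled phase gate} $Z_\ell$ on $\ell$ copies of $Q$ and the gate $M_m$ on $m+1$ copies of $Q$ are given by
\begin{align*}
Z_\ell\,\ket{\bu_1,\ldots,\bu_\ell}&=\omega^{\sigma(\bu_1*\cdots*\bu_\ell)}\ket{\bu_1,\ldots,\bu_\ell},\\
M_m\,\ket{\bv,\bu_1,\ldots,\bu_m}&=\ket{\bv+\bu_1*\cdots*\bu_m,\bu_1,\ldots,\bu_m}.
\end{align*}
They are controlled by $\ell$ and by $m$ blocks, respectively, with all idle states equal to $\ket{\mathbf 0}$.
The gate $Z_3$ is known as CCZ, $M_1$ is the CNOT gate and $M_2$ is the \emph{Toffoli gate}.

\subsection{Codes with a transversal phase gate}

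In both examples $\ell\geq 2$ and $k=1$.

\begin{ex}
\label{ex:RS}
The quantum Reed-Solomon codes, or polynomial codes, are due to Aharonov and Ben-Or \cite{aharonov:2008}.
Let $n=\ell t+1$ and let $q>n$ be a prime. For $u\in\zq$ let $\ket u$ be the normalized sum of the vectors $\ket{f(1),\ldots,f(n)}$,
where $f$ runs over the polynomials of degree at most $t$ with $f(0)=u$.

The values of $f$ at $t$ positions are uniformly distributed whatever $u$ is, and the other $n-t\geq t+1$ values determine $f$.
Hence any $t$ positions are correctable. Any $t+1$ values determine $u$, so this is an $((\ell t+1,q,t+1))_q$ code.

By interpolation there are $c_i\in\zq$ with $g(0)=\sum_i c_i\,g(i)$ whenever $\deg g\leq \ell t$.
Let $U_i$ multiply $\ket{x_1,\ldots,x_\ell}$ by $\omega^{c_ix_1\cdots x_\ell}$.
Taking for $g$ the product of the polynomials in the $\ell$ blocks, we see that $U$ implements $Z_\ell$.
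\end{ex}

\begin{ex}
\label{ex:CNF}
This is the quantum form of replicated secret sharing \cite{ito:1987,maurer:2006}.
Let $\Delta$ be a nonempty family of subsets of $[n]$ such that no $\ell$ members, not necessarily distinct, cover $[n]$.
For $r=(r_T)_{T\in\Delta}$ in $\zq^\Delta$, let $\ket{r}$ be the product basis vector in which position $i$ holds the list of all $r_T$ with $i\notin T$.
Let $\ket u$ be the normalized sum of the $\ket r$ with $\sum_Tr_T=u$.

Let $T\in\Delta$. Every $r_{T'}$ is held at some position outside $T\cup T'$, so the positions outside $T$ determine $r$.
The positions in $T$ do not hold $r_T$, so the distribution of what they hold does not depend on $u$. Hence $T$ is correctable.

On $\ell$ blocks, $u_1\cdots u_\ell$ is the sum of the monomials $r^{(1)}_{T_1}\cdots r^{(\ell)}_{T_\ell}$.
Assign each monomial to a position outside $T_1\cup\cdots\cup T_\ell$.
Let $U_i$ multiply by $\omega^{h_i}$, where $h_i$ is the sum of the monomials assigned to $i$. Then $U$ implements $Z_\ell$.
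\end{ex}

\section{Copies and the box norm}
\label{Copies:section}

For $\ba^0,\ba^1\in[N]^\ell$ and $\bx\in\{0,1\}^\ell$ let $\ba^{\bx}=(a_1^{x_1},\ldots,a_\ell^{x_\ell})$.
The \emph{box norm} of a real function $\varepsilon$ on $[N]^\ell$ is the number $\|\varepsilon\|_\square\geq0$ given by
$$
\|\varepsilon\|_\square^{2^\ell}=\E_{\ba^0,\ba^1}\prod_{\bx\in\{0,1\}^\ell}\varepsilon(\ba^{\bx}).
$$
The right-hand side is nonnegative, because the average over $a_\ell^0$ and $a_\ell^1$ is a square.

\begin{lemma}
\label{signs}
There is a function $\varepsilon:[N]^\ell\to\{1,-1\}$ with $\|\varepsilon\|_\square^{2^\ell}\leq \ell/N$.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly at random.
If $a_j^0\neq a_j^1$ for all $j$, then the $2^\ell$ points $\ba^{\bx}$ are distinct and the product has expectation $0$.
The other pairs $(\ba^0,\ba^1)$ form a fraction at most $\ell/N$ of all pairs.
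So the expectation of $\|\varepsilon\|_\square^{2^\ell}$ is at most $\ell/N$.
\end{proof}

For scalars the next lemma is the argument of \cite{babai:1992}.
That bounds of this kind persist for quantum players is known from \cite{briet:2013,lee:2009}. We prove the form that we need.

\begin{lemma}
\label{box}
For $j\in[\ell]$ and $\ba\in[N]^\ell$ let $B_j(\ba)$ be a contraction on a Hilbert space $K_j$, and suppose that $B_j(\ba)$ does not depend on $a_j$.
Then, for every real function $\varepsilon$ on $[N]^\ell$,
$$
\big\|\,\E_{\ba}\,\varepsilon(\ba)\,B_1(\ba)\otimes\cdots\otimes B_\ell(\ba)\big\|\leq\|\varepsilon\|_\square .
$$
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=1$, then $B_1$ is constant and $\|\varepsilon\|_\square=|\E\,\varepsilon|$.
Let $\ell\geq2$. Write $\ba=(\bb,s)$ with $\bb\in[N]^{\ell-1}$, and put $\varepsilon_s(\bb)=\varepsilon(\bb,s)$ and
$$
T(\bb)=\E_s\,\varepsilon_s(\bb)\bigotimes_{j<\ell}B_j(\bb,s).
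$$
The operator to be estimated is $A=\E_{\bb}\,T(\bb)\otimes B_\ell(\bb)$. For a unit vector $\xi$,
\begin{align*}
\|A\xi\|^2&\leq\E_{\bb}\|(T(\bb)\otimes I)\xi\|^2\leq\big\|\E_{\bb}\,T(\bb)^\dagger T(\bb)\big\|\\
&\leq\E_{s,s'}\Big\|\E_{\bb}\,\varepsilon_s(\bb)\varepsilon_{s'}(\bb)\bigotimes_{j<\ell}B_j(\bb,s)^\dagger B_j(\bb,s')\Big\|.
\end{align*}
For fixed $s$ and $s'$, the $j$-th factor in the last line is a contraction that does not depend on $b_j$.
The induction hypothesis and Jensen's inequality now give
$$
\|A\xi\|^2\leq\E_{s,s'}\|\varepsilon_s\varepsilon_{s'}\|_\square
\leq\Big(\E_{s,s'}\|\varepsilon_s\varepsilon_{s'}\|_\square^{2^{\ell-1}}\Big)^{1/2^{\ell-1}}=\|\varepsilon\|_\square^2 .
$$
\end{proof}

The proofs for stabilizer codes use that a logical Pauli operator can be moved off a correctable set and still be a tensor product.
The operator of Lemma \ref{steer} is only a sum of tensor products.
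The point of the next proof is that this costs a constant factor, which does not grow with the number of copies.

\begin{prop}[Covering Property]
\label{covering}
Let $\ell\geq2$ and $R_1\cup\cdots\cup R_\ell=[n]$.
Let $V$ be a transversal gate on $Q^0\otimes\cdots\otimes Q^\ell$ that is controlled by $Q^1,\ldots,Q^\ell$, with idle states $\psi_1,\ldots,\psi_\ell$.
Suppose that
\begin{equation}
\label{eq:support}
P_{R_j}(\psi_j)\,\varphi=\varphi \ \mbox{ for all } j\in[\ell] \mbox{ and all }\varphi\in Q^j .
\end{equation}
Then $V$ is the identity. Condition (\ref{eq:support}) holds in particular if $R_j$ is correctable for $Q^j$, for every $j\in[\ell]$.
\end{prop}

\begin{proof}
The last claim is part of Lemma \ref{steer}. Take unit vectors $\varphi_j\in Q^j$ for $0\leq j\leq\ell$, and put
$$
\varphi=\varphi_0\otimes\cdots\otimes\varphi_\ell \ \mbox{ and } \ \lambda=\langle\varphi,V\varphi\rangle .
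$$
We will show that $\lambda=1$. This gives $V\varphi=\varphi$, and product vectors span the space.

By Lemma \ref{steer} we have $\varphi_j=X_j\psi_j$ for $j\in[\ell]$, where $X_j$ acts on $\overline{R_j}$.
This remains true when $R_j$ is made smaller, and it is our only use of (\ref{eq:support}).
So we may assume that the $R_j$ form a partition of $[n]$, possibly with empty parts. Write $X_j$ as a finite sum
$$
X_j=\sum_s\gamma_{j,s}\;X^s_{j,1}\otimes\cdots\otimes X^s_{j,\ell},
$$
where $\gamma_{j,s}\in\mathbb C$, each $X^s_{j,r}$ is a contraction on the positions $R_r$ of the $j$-th block, and $X^s_{j,j}=I$. Let
$$
c=\prod_{j=1}^\ell\Big(\sum_s|\gamma_{j,s}|\Big)^2 .
$$

\emph{The copies.}
Let $N\geq1$. Take one copy of $Q^0$, and for each $j\in[\ell]$ take $N$ copies of $Q^j$, labelled $(j,1),\ldots,(j,N)$.
Let $\Psi$ be the product vector with $\varphi_0$ in the target and $\psi_j$ in all copies of $Q^j$.
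For $\ba\in[N]^\ell$ let $\Psi_{\ba}$ be obtained from $\Psi$ by putting $\varphi_j$ in the block $(j,a_j)$, for each $j\in[\ell]$.

For $\bb\in[N]^\ell$ let $V_{\bb}$ be the gate $V$ applied to the target and the blocks $(1,b_1),\ldots,(\ell,b_\ell)$.
For $L\subseteq[N]^\ell$ let $V_L$ be the product, in any order, of the $V_{\bb}$ with $\bb\in L$. Define
$$
f_L(\ba)=\langle\Psi_{\ba},V_L\Psi_{\ba}\rangle .
$$

\emph{The values of $f_L$.}
Fix $\ba$, and consider the subspace of the product of all the blocks in which every block $(j,b)$ with $b\neq a_j$ is in the state $\psi_j$.
It contains $\Psi_{\ba}$ and it is invariant under $V_{\ba}$.
If $\bb\neq\ba$, then $b_j\neq a_j$ for some $j$. So one of the controls of $V_{\bb}$ is idle, and $V_{\bb}$ is the identity on this subspace. Therefore
\begin{equation}
\label{eq:values}
f_L(\ba)=\lambda \ \mbox{ if } \ba\in L, \qquad f_L(\ba)=1 \ \mbox{ if } \ba\notin L .
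\end{equation}

\emph{An estimate for $f_L$.}
The gate $V_L$ is transversal by Remark \ref{closure}. Let $U$, $\alpha$ and $\beta$ implement it as in Definition \ref{transversal}.
Let $K_r$ be the Hilbert space of the positions $R_r$ of all the blocks and of the ancilla.
For $\bs=(s_1,\ldots,s_\ell)$ put $\gamma_{\bs}=\prod_j\gamma_{j,s_j}$.
Let $Y_r^{\bs}(\ba)$ be the contraction on $K_r$ that applies $X^{s_j}_{j,r}$ to the block $(j,a_j)$ for each $j\in[\ell]$, and the identity to everything else.
It does not depend on $a_r$, because $X^{s_r}_{r,r}=I$. We have
$$
\Psi_{\ba}\otimes\alpha=\sum_{\bs}\gamma_{\bs}\Big(\bigotimes_{r=1}^\ell Y^{\bs}_r(\ba)\Big)(\Psi\otimes\alpha),
$$
and the same holds with $\beta$ in the place of $\alpha$. Hence
\begin{align*}
f_L(\ba)&=\big\langle\Psi_{\ba}\otimes\beta,\,U(\Psi_{\ba}\otimes\alpha)\big\rangle\\
&=\sum_{\bs,\bs'}\overline{\gamma_{\bs'}}\,\gamma_{\bs}
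\Big\langle\Psi\otimes\beta,\,\Big(\bigotimes_{r=1}^\ell Y^{\bs'}_r(\ba)^\dagger\,U_{R_r}\,Y^{\bs}_r(\ba)\Big)(\Psi\otimes\alpha)\Big\rangle .
\end{align*}
In each term the two unit vectors do not depend on $\ba$, and the $r$-th factor is a contraction that does not depend on $a_r$.
So Lemma \ref{box} gives, for every $L$ and every real function $\varepsilon$,
\begin{equation}
\label{eq:estimate}
\big|\E_{\ba}\,\varepsilon(\ba)f_L(\ba)\big|\leq c\,\|\varepsilon\|_\square .
\end{equation}

\emph{Comparison.}
Take $\varepsilon$ from Lemma \ref{signs}. Let $L_+$ and $L_-$ be the sets on which it equals $1$ and $-1$.
By (\ref{eq:values}) we have $f_{L_+}-f_{L_-}=(\lambda-1)\varepsilon$.
Multiply by $\varepsilon$, take the average and apply (\ref{eq:estimate}) twice. The result is
$$
|\lambda-1|\leq 2c\,(\ell/N)^{1/2^\ell}.
$$
Neither $\lambda$ nor $c$ depends on $N$. Hence $\lambda=1$.
\end{proof}

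The proof uses that the $\ell$ controls are encoded in separate blocks. Without this assumption there is no restriction.

\begin{ex}
\label{ex:frame}
We use the reference frames of \cite{hayden:2021}. Let $G$ be a finite group of unitary operators on a code $Q$ of dimension at least $2$.
Add a register $\mathbb C^G$ to every position, and encode $\psi\in Q$ as
$$
|G|^{-1/2}\sum_{g\in G}\ket g^{\otimes n}\otimes g^{-1}\psi .
$$
Left multiplication by $h\in G$ in all $n$ registers implements $h$.
A correctable set $R$ of $Q$ is a proper subset of $[n]$. So the new reduced state on $R$ is the average over $g$ of
$(\ket g\langle g|)^{\otimes R}\otimes\rho_R(g^{-1}\psi)$, which does not depend on $\psi$.
Thus every finite group acts transversally on a single block that corrects the same erasures as $Q$.
This includes CCZ and Toffoli gates between qubits that are encoded together.
\end{ex}

\section{Main Theorem}
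\label{MT:section}

For stabilizer codes and the gate $Z_\ell$, the necessity of the first condition below follows from \cite{pastawski:2015}.
For classical secret sharing it is proved in \cite{barkol:2010}. We now obtain it for all quantum codes and all controlled gates.

\begin{thm}
\label{mainthm}
Let $\ell\geq2$ and let $\Delta$ be a nonempty family of subsets of $[n]$. The following are equivalent:
\begin{enumerate}
\item No $\ell$ members of $\Delta$, not necessarily distinct, cover $[n]$.
\item There is a code of dimension $q$ for which all members of $\Delta$ are correctable and $Z_\ell$ is transversal.
\item Some transversal gate other than the identity is controlled by $\ell$ blocks, for each of which all members of $\Delta$ are correctable.
\end{enumerate}
In particular, if a transversal gate other than the identity is controlled by $\ell$ blocks of minimum distance at least $d$, then $n\geq\ell(d-1)+1$.
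\end{thm}

\begin{proof}
The first statement implies the second by Example \ref{ex:CNF}.
The second implies the third, since $Z_\ell$ is controlled by $\ell$ blocks and is not the identity.
The third implies the first by Proposition \ref{covering}.
For the final claim let $\Delta$ consist of all sets with at most $d-1$ elements.
\end{proof}

The next corollary removes the exceptional class of \cite{newman:2018}, as well as the restriction to binary codes.

\begin{cor}
\label{toffoli}
Let $Q$ be a code of minimum distance at least $2$, with any orthonormal basis indexed by $\zq^k$.
Then the Toffoli gate on three copies of $Q$ is not transversal.
\end{cor}

\begin{proof}
Suppose that $M_2$ is transversal. We show by induction that $M_m$ is transversal for all $m\geq2$.
Take blocks that hold $\bv$, $\by$ and $\bu_1,\ldots,\bu_{m+1}$, with $\by=\mathbf 0$.
Add $\bu_1*\cdots*\bu_m$ to $\by$ by means of $M_m$. Next add $\by*\bu_{m+1}$ to $\bv$ by means of $M_2$, and then undo the first step.
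The block $\by$ is back in the state $\ket{\mathbf 0}$, and $M_{m+1}$ has been applied to the other blocks.
So $M_{m+1}$ is transversal by Remark \ref{closure}.

Now $M_m$ is controlled by $m$ blocks and is not the identity. Theorem \ref{mainthm} gives $n\geq m+1$ for all $m\geq 2$, which is absurd.
\end{proof}

Every affine permutation of $\{0,1\}^m$ is a product of NOT and CNOT gates, so it is transversal for CSS codes that encode one qubit.
These are the only classical gates that can occur.

\begin{cor}
\label{affine}
Let $Q$ be a code of minimum distance at least $2$ with orthonormal basis $\ket0,\ket1$. Let $\pi$ be a permutation of $\{0,1\}^m$.
If the gate $\ket{\bx}\mapsto\ket{\pi(\bx)}$ on $m$ copies of $Q$ is transversal, then $\pi$ is affine over $\mathbb F_2$.
\end{cor}

\begin{proof}
By the classification of reversible gates \cite{aaronson:2017}, a permutation that is not affine generates all permutations,
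on any number of bits, that preserve the Hamming weight.
Here one may compose gates, exchange bits, and use auxiliary bits with fixed initial values that are restored at the end.
These operations preserve transversality by Remark \ref{closure}.
So if $\pi$ is not affine, then for every $\ell$ the gate that exchanges two target bits when $\ell$ other bits all equal $1$ is transversal.
This contradicts Theorem \ref{mainthm} for $\ell>n$.
\end{proof}

The \emph{Pauli operators} on a space with basis $\ket{\bu}$, $\bu\in\zq^h$, are the maps
$\ket{\bu}\mapsto\omega^{\sigma(\bb*\bu)}\ket{\bu+\ba}$ with $\ba,\bb\in\zq^h$. Write $[V,P]=VPV^{-1}P^{-1}$.
Level $0$ of the \emph{Clifford hierarchy} consists of the scalar gates, and a gate $V$ lies in level $j$ if $[V,P]$ lies in level $j-1$ for every Pauli operator $P$.
Thus level $1$ consists of the Pauli operators up to a phase, and level $2$ is the Clifford group.
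By Example \ref{ex:frame}, the theorem of \cite{pastawski:2015} does not extend to all codes. It does extend to those with a transversal CNOT gate.

\begin{cor}
\label{hierarchy}
Let $Q$ be a code with an orthonormal basis indexed by $\zq^k$ for which $M_1$ is transversal. Suppose that $[n]$ is covered by $\ell\geq2$ correctable sets.
Then every transversal gate $V$ on any number $m$ of copies of $Q$ lies in level $\ell-1$ of the Clifford hierarchy.
\end{cor}

\begin{proof}
Let $Q^0=Q^{\otimes m}$ and $h=km$. The code $Q'=Q^0\otimes Q^0$ has the orthonormal basis
$$
\ket{\ba}\otimes q^{-h/2}\sum_{\bv}\omega^{-\sigma(\bb*\bv)}\ket{\bv}, \qquad \ba,\bb\in\zq^h .
$$
Denote this vector by $\ket P$, where $P$ is the Pauli operator given by $\ba$ and $\bb$.
Let $W$ be the gate on $Q^0\otimes Q'$ that first adds the target $Q^0$ to the second factor of $Q'$, and then adds the first factor of $Q'$ to the target.
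It is a product of gates $M_1$, so it is transversal. Furthermore $W(\varphi\otimes\ket P)=P\varphi\otimes\ket P$ for all $\varphi\in Q^0$.

Take $\ell$ copies of $Q'$, and let $W_j$ be $W$ applied to the target and the $j$-th copy.
With $V$ acting on the target, the gate $V'=[\ldots[[V,W_1],W_2],\ldots,W_\ell]$ is transversal.
If the $j$-th copy is in the state $\ket{P_j}$ for each $j$, then $V'$ leaves the copies unchanged and applies
\begin{equation}
\label{eq:commutator}
[\ldots[[V,P_1],P_2],\ldots,P_\ell]
\end{equation}
to the target. This is the identity as soon as one $P_j$ is the identity.
So $V'$ is controlled by the $\ell$ copies of $Q'$, with idle states $\ket I$. Hence $V'$ is the identity by Proposition \ref{covering}.

Thus (\ref{eq:commutator}) is the identity for all $P_1,\ldots,P_\ell$.
An operator that commutes with all Pauli operators is a scalar. So all commutators of $V$ with $\ell-1$ Pauli operators lie in level $0$, as required.
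\end{proof}

Finally we consider codes on a lattice, as in \cite{bravyi:2013} but without the assumption that the checks are Pauli operators.

\begin{cor}
\label{lattice}
Let $D,r\geq1$ be integers, and let the positions be distinct points of $\mathbb Z^D$ with the maximum norm.
Let $Q$ be the intersection of the ranges of commuting orthogonal projections, each acting on a set of diameter at most $r$.
Suppose that $Q$ has minimum distance $d>(Dr)^D$. Then the identity is the only transversal gate that is controlled by $D+1$ copies of $Q$.
In particular CCZ is not transversal if $D=2$.
\end{cor}

\begin{proof}
We first recall the union lemma, compare \cite{bravyi:2010}. Let $A$ and $B$ be disjoint correctable sets such that none of the given projections meets both.
Let $\Pi_1$ be the product of the projections that meet $A$, and let $\Pi_2$ be the product of the others, so that $\Pi=\Pi_1\Pi_2$.
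If $X$ acts on $A$ and $Y$ acts on $B$, then
$$
\Pi XY\Pi=\Pi\Pi_2XY\Pi_1\Pi=\Pi X\Pi_2\Pi_1Y\Pi=(\Pi X\Pi)(\Pi Y\Pi).
$$
So $A\cup B$ is correctable by Theorem \ref{KL}.

For $0\leq j\leq D$ let $R_j$ be the set of positions that have no coordinate congruent modulo $(D+1)r$ to one of $jr,\ldots,jr+r-1$.
Each of the $D$ coordinates of a position excludes one value of $j$. So the $D+1$ sets $R_j$ cover all positions.
Each $R_j$ is a union of pieces with at most $(Dr)^D$ points, at distance more than $r$ from each other.
Hence it is correctable, and Proposition \ref{covering} applies.
\end{proof}

\section{The Singleton bound}
\label{Singleton:section}

To bring in the dimension of the code we need sets that carry partial information.
The following proposition shows that partial information is not enough for a phase gate: one of the sets must know the value of its own control with certainty.

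\begin{prop}
\label{certainty}
Let $\ell\geq2$ and $R_1\cup\cdots\cup R_\ell=[n]$. Let $\psi_j^0,\psi_j^1\in Q^j$ be unit vectors for $j\in[\ell]$,
and write $\psi^{\bx}=\psi_1^{x_1}\otimes\cdots\otimes\psi_\ell^{x_\ell}$ for $\bx\in\{0,1\}^\ell$.
Suppose that a transversal gate multiplies each $\psi^{\bx}$ by a scalar $\lambda(\bx)$, where $\lambda(\bx)\neq1$ if and only if $\bx=(1,\ldots,1)$.
Then $R_j$ distinguishes $\psi_j^0$ and $\psi_j^1$ for some $j$.
\end{prop}

\begin{proof}
Let $U$, $\alpha$ and $\beta$ implement the gate, so that
\begin{equation}
\label{eq:eigen}
U(\psi^{\bx}\otimes\alpha)=\lambda(\bx)\,\psi^{\bx}\otimes\beta \ \mbox{ for all }\bx .
\end{equation}
Suppose that $P_{R_j}(\psi_j^0)\psi_j^1\neq0$ for every $j$.
We claim that (\ref{eq:eigen}) remains true if, for one index $j$, the vector $\psi_j^1$ is replaced by the normalization of $P_{R_j}(\psi_j^0)\psi_j^1$.

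Put $R=R_j$. Only the equations with $x_j=1$ have to be checked. For such an $\bx$, let $\by$ be obtained by changing $x_j$ to $0$.
Take reduced states on $R$ in equation (\ref{eq:eigen}) for $\by$. As $U=U_R\otimes U_{\overline R}$ is unitary, we get
$$
U_R\,P_R(\psi^{\by}\otimes\alpha)\,U_R^\dagger=P_R(\psi^{\by}\otimes\beta).
$$
Together with equation (\ref{eq:eigen}) for $\bx$ this gives
$$
U\,P_R(\psi^{\by}\otimes\alpha)(\psi^{\bx}\otimes\alpha)=\lambda(\bx)\,P_R(\psi^{\by}\otimes\beta)(\psi^{\bx}\otimes\beta).
$$
Each of these two projections is a tensor product over the blocks and the ancilla.
In the vector to which it is applied it fixes all factors except the $j$-th, which it sends to $P_R(\psi_j^0)\psi_j^1$. This proves the claim.

The claim used nothing but (\ref{eq:eigen}). So we can make the replacement for $j=1,\ldots,\ell$ in turn.
Afterwards let $\tilde Q^j$ be the span of $\psi_j^0$ and the new $\psi_j^1$.
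By (\ref{eq:eigen}), the triple $U,\alpha,\beta$ implements a gate on $\tilde Q^1\otimes\cdots\otimes\tilde Q^\ell$.
This gate is controlled by all $\ell$ blocks, with idle states $\psi_j^0$, and it is not the identity.
But $P_{R_j}(\psi_j^0)$ fixes every vector of $\tilde Q^j$. This contradicts Proposition \ref{covering}.
\end{proof}

Let $S$ denote the von Neumann entropy. We use three standard facts, of which the last is equivalent to strong subadditivity \cite{lieb:1973}.
\begin{enumerate}
\itemsep0em
\item If $K$ states have mutually orthogonal ranges, then the entropy of their average equals $\log K$ plus the average of their entropies.
\item $S(\rho_{A\cup B})\leq\log\dim H_A+S(\rho_B)$ for disjoint $A$ and $B$.
\item $S(\rho_{A\cup B})+S(\rho_{A\cup C})\geq S(\rho_B)+S(\rho_C)$ for disjoint $A$, $B$ and $C$.
\end{enumerate}
The end of the next proof is modelled on the entropic proof of the quantum Singleton bound \cite{cerf:1997}.

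\begin{thm}
\label{singleton}
Let $\ell\geq2$ and $k\geq1$. Let $Q$ be an $((n,q^k,d))_q$ code for which $Z_\ell$ is transversal. Then
$$
n\geq\ell(d-1)+k .
$$
For $k=1$ the bound is attained for all $\ell$ and $d$, whenever $q$ is a prime larger than $\ell(d-1)+1$.
\end{thm}

\begin{proof}
By Theorem \ref{mainthm} there are disjoint sets $R_1,\ldots,R_\ell$ of size $d-1$. Let $A$ be the complement of their union. We have to show that $|A|\geq k$.

Let $\bu\neq\bu'$ in $\zq^k$. Choose a standard basis vector $\mathbf e\in\zq^k$ with $\sigma((\bu'-\bu)*\mathbf e)\neq0$.
Apply $Z_\ell$ to the blocks $1,\ldots,\ell$, and then $Z_\ell^{-1}$ to an extra block in the state $\ket{\bu}$ and the blocks $2,\ldots,\ell$.
By Remark \ref{closure} we obtain a transversal gate that multiplies $\ket{\bu_1,\ldots,\bu_\ell}$ by $\omega^{\sigma((\bu_1-\bu)*\bu_2*\cdots*\bu_\ell)}$.
It satisfies the hypothesis of Proposition \ref{certainty} with
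$$
\psi_1^0=\ket{\bu},\quad\psi_1^1=\ket{\bu'},\qquad\psi_j^0=\ket{\mathbf 0},\quad\psi_j^1=\ket{\mathbf e} \ \mbox{ for } j\geq2 .
$$
Use the cover $A\cup R_1,R_2,\ldots,R_\ell$. A correctable set distinguishes no two code states.
Hence $A\cup R_1$ distinguishes $\ket{\bu}$ and $\ket{\bu'}$. Exchanging $R_1$ and $R_2$, we find that $A\cup R_2$ does so too.

For $m=1,2$ let $s_m$ be the entropy of the common reduced state on $R_m$ of all code states.
The $q^k$ states $\rho_{A\cup R_m}(\ket{\bu})$ have mutually orthogonal ranges. So the first two facts give
$$
k\log q+\E_{\bu}\,S\big(\rho_{A\cup R_m}(\ket{\bu})\big)=S\big(\E_{\bu}\,\rho_{A\cup R_m}(\ket{\bu})\big)\leq|A|\log q+s_m .
$$
Add these inequalities for $m=1$ and $m=2$. By the third fact, the two averages on the left add up to at least $s_1+s_2$.
Therefore $k\leq|A|$. The statement on equality is Example \ref{ex:RS}.
\end{proof}

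\section{Conclusion}

A transversal gate with $\ell$ control blocks is compatible with a family of erasures exactly when no $\ell$ of them cover the positions.
In this respect codes without a stabilizer structure are no better than stabilizer codes.
No code that detects errors has a transversal Toffoli gate, and a transversal CCZ gate forces $n\geq3d+k-3$.

We do not know the best bound for $k\geq2$ and $\ell\geq3$.
Our argument needs positions of finite dimension, and it applies a gate many times, so it does not cover circuits of constant depth.
It would be interesting to know whether Corollary \ref{lattice} holds for such circuits.

\end{document}
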